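\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
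\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\ind}{\mathsf{ind}}
\numberwithin{equation}{section}

\title[Symmetric dg algebras from CY configurations]{A direct construction of symmetric dg algebras\\ from negative Calabi-Yau configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin proved that, for a Dynkin diagram $\Delta$, the translation quiver $(\Z\Delta)_{C}/\SSS[d]$ is the Auslander-Reiten (=AR) quiver of the Cohen-Macaulay (=CM) dg modules over a $d$-symmetric dg algebra exactly when $C$ is a $(-d)$-Calabi-Yau (=CY) configuration. We give an elementary proof, for all $\Delta$ and all $d\ge1$. The dg algebra is a trivial extension of the endomorphism dg algebra of a complex, whose summands are leftmost vertices of $\Z\Delta$ satisfying a condition read off from $C$. The proof needs no reduction theory, no correspondence between simple-minded collections and silting objects, and no triangulated structure on orbit categories.
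\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The AR quiver of a representation-finite self-injective algebra consists of a stable part of Dynkin type and some projective vertices. Riedtmann \cite{R1,R2} recorded the positions of the latter by configurations. These are closely related to tilting modules and trivial extensions \cite{BLR,HW}; see \cite{Bo} for a recent account. Jin \cite{J1} extended the theory to the following dg algebras over an algebraically closed field $k$, where $D=\Hom_k(?,k)$.

\begin{Def}[\cite{J1}]
Let $d\ge1$. Let $A$ be a dg algebra which is \emph{non-positive} ($\h^{>0}(A)=0$) and \emph{proper} ($\dim\h^*(A)<\infty$). It is \emph{$d$-symmetric} if $\add A=\add DA[d-1]$ in the derived category of dg bimodules. In this case, $\CM A$ is the full subcategory of $\D(A)$ formed by the $M$ with $\dim\h^*(M)<\infty$ and $\h^i(M)=0=\Hom_{\D(A)}(M,A[i])$ for all $i>0$.
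\end{Def}

Let $\Delta$ be a simply-laced Dynkin diagram and $\SSS$ the Nakayama permutation of $\Z\Delta$. For a set $C$ of vertices of $\Z\Delta/\SSS[d]$, one forms $(\Z\Delta)_C/\SSS[d]$ by adjoining a vertex $p_c$ and arrows $c\ra p_c\ra\tau^{-1}c$ for each $c\in C$. The notion of $(-d)$-CY configuration is recalled in Definition \ref{Def:conf}. Our purpose is to give a simpler proof of the main result of \cite{J1}, which is Theorem 7.1 there.

\begin{Thm}[Theorem \ref{Thm:main}]\label{Thm:intro}
A set $C$ of vertices of $\Z\Delta/\SSS[d]$ is a $(-d)$-CY configuration if and only if $(\Z\Delta)_C/\SSS[d]$ is the AR quiver of $\CM A$ for some $d$-symmetric dg algebra $A$.
\end{Thm}

The proof in \cite{J1} lifts $C$ to a simple-minded collection (=SMC) by induction on $\Delta$, comparing the reduction of SMCs \cite{J2} with that of simple-minded systems \cite{CP}. It then applies the silting-SMC correspondence for dg algebras \cite{SY}. The shortest route we know in the literature replaces this induction by a theorem of Iyama and Jin \cite[Theorem 1.2]{IJ} (see also \cite{BRT,CPP}). They lift $C$ to an SMC in a fundamental domain of $\Db(\md k\Delta)$, and obtain a silting object from the correspondence of Koenig and Yang \cite{KoY}. To reach the AR quiver, both routes need Keller's theorem on orbit categories \cite{K2} and the AR theory of $\CM A$. For $d\ge2$ and in characteristic zero, Fushimi \cite{Fu} has recently used Koszul duality to realize much more general simple-minded systems, by $d$-self-injective dg algebras.

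We keep the fundamental domain of \cite{IJ} and write the silting object down directly. Let $R$ be the set of lifts of $C$ to this domain.

\begin{Thm}[Theorems \ref{Thm:silt} and \ref{Thm:main}]
Let $C$ be a $(-d)$-CY configuration. For $X\in R$, let $T_X$ be a leftmost vertex of $\Z\Delta$ with
\[ \Hom(T_X,X)\ne0\qquad\text{and}\qquad \Hom(T_X[j],R)=0\ \text{ for all }j>0. \]
Let $B$ be the endomorphism dg algebra of $\bigoplus_{X\in R}T_X$. Then $A=B\oplus DB[d-1]$ has the property in Theorem \ref{Thm:intro}.
\end{Thm}

Three short arguments take the place of the general theorems, as follows.
\begin{center}\small
\begin{tabular}{|p{2.7cm}|p{4.3cm}|p{4.2cm}|}
\hline
Step & Earlier input & Here\\
\hline
From $C$ to a silting object & reductions \cite{CP,J2} and \cite{SY}, or \cite{IJ} and \cite{KoY} & choose leftmost vertices (Theorem \ref{Thm:silt})\\
\hline
The stable AR quiver & orbit categories \cite{K2} & lift morphisms between indecomposables (Theorem \ref{Thm:triv})\\
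\hline
From the AR quiver to $\Hom$ spaces & radical layers in $\tau$-categories, as in \cite[Section 5.4]{J1} & add up the entries of a matrix (Proposition \ref{Prop:dim})\\
\hline
\end{tabular}
\end{center}
The only results used without proof are the standard facts collected in Section \ref{S:pre}. In particular, nothing is quoted from \cite{J1} or \cite{IJ} except definitions.

Section \ref{S:CM} locates the projective vertices in the AR quiver of $\CM A$. Section \ref{S:silt} constructs the silting object, and Section \ref{S:triv} computes the singularity category of the trivial extension. Both implications of Theorem \ref{Thm:intro} are deduced in Section \ref{S:main}.

\section{Preliminaries}\label{S:pre}

\subsection{Notations}
We fix $k$, $\Delta$ and $d$ as above. Modules are right modules. In a triangulated category, $\mathcal X*\mathcal Y$ consists of the middle terms of triangles $X\ra E\ra Y\ra X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. The \emph{cocone} of a morphism is its cone shifted by $[-1]$.

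\subsection{Auslander-Reiten quivers}
The quiver of a Hom-finite Krull-Schmidt category has the isomorphism classes of indecomposables as vertices, and $\dim(\rad/\rad^2)(X,Y)$ arrows $X\ra Y$. Suppose that the category is triangulated or equal to $\CM A$. For indecomposable $X$ and $Y$, a non-zero morphism $w:X\ra Y[1]$ is an \emph{almost split extension} \cite{INP} if, for all $M$ in the category,
\begin{enumerate}[\rm(a)]
\item $wf=0$ for every non-retraction $f:M\ra X$;
\item $g[1]w=0$ for every non-section $g:Y\ra M$.
\end{enumerate}
The \emph{AR quiver} is the quiver above, with $\tau X:=Y$ whenever such a $w$ exists.

In a triangulated category, (a) implies (b), and $Y\ra E\ra X\xra{w}Y[1]$ is called an \emph{AR triangle}. The components of its first two maps are irreducible, and the multiplicity of an indecomposable $Z$ in $E$ is the number of arrows $Z\ra X$ and of arrows $Y\ra Z$ \cite[I.4]{Ha}.

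\subsection{Non-positive dg algebras}
Let $A$ be a non-positive proper dg algebra. We write $\Db(A)$ for the objects of $\D(A)$ with finite-dimensional total cohomology, and $\Db_{\le a}$, $\Db_{\ge a}$ for those with cohomology in the indicated degrees. Put $\per A=\thick A$ and $\Dsg(A)=\Db(A)/\per A$. Morphism spaces in $\D(A)$ and $\Dsg(A)$ are denoted by $\Hom_A$ and $\Hom_{\sg}$.

\begin{enumerate}
\item[(A1)] $\Db(A)$ is Hom-finite and Krull-Schmidt. The pair $(\Db_{\le0},\Db_{\ge0})$ is a bounded $t$-structure, whose heart is identified with $\md\h^0(A)$ by $\h^0$ (see \cite[Section 3]{K1}, \cite[Proposition 2.1]{KaY}). The simple objects of the heart are the \emph{simple dg modules}.
\item[(A2)] For $P\in\add A$ and $I\in\add DA$, the functor $\h^0$ identifies $\Hom_A(P,M)$ and $\Hom_A(M,I)$ with the corresponding morphism spaces of $\h^0(A)$-modules. (For $P=A$ and $I=DA$, these spaces are $\h^0(M)$ and $D\h^0(M)$.) Hence $M\ra P$ is a retraction if it is surjective on $\h^0$, and $I\ra M$ is a section if it is injective on $\h^0$.
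\item[(A3)] Each object of $\per A$ is a direct summand of an object of $\add A[-n]*\add A[1-n]*\cdots*\add A[n]$ for some $n$ \cite[Proposition 2.17]{AI}.
\item[(A4)] $D\Hom_A(X,Y)\cong\Hom_A(Y,X\Lot_ADA)$, functorially in $X\in\per A$ and $Y\in\D(A)$ \cite[Section 10]{K1}.
\end{enumerate}

\subsection{Translation quivers and configurations}
Choose an orientation of $\Delta$, and let $\cD=\Db(\md k\Delta)$. An unadorned $\Hom$ is taken in $\cD$. The AR quiver of $\cD$ is $\Z\Delta$, and $\ind\cD$ is equivalent to the mesh category of $\Z\Delta$ \cite[I.5]{Ha}. The Serre functor $\SSS=\tau[1]$ acts by the Nakayama permutation \cite[6.5]{Ga}.

Fix a \emph{level} function $\ell:(\Z\Delta)_0\ra\Z$ which increases by $1$ along arrows and by $2$ under $\tau^{-1}$. The Nakayama permutation increases it by $h-2$, where $h\ge2$ is the Coxeter number. Setting $F=\SSS[d]$ and $N=(d+1)h-2$, we get
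\[ \ell(X[1])=\ell(X)+h,\qquad \ell(FX)=\ell(X)+N. \]
A non-zero non-isomorphism between indecomposables strictly increases the level. Together with Serre duality, this gives
\begin{equation}\label{eq:level}
\Hom(X,Y)\ne0\ \Longrightarrow\ \ell(X)\le\ell(Y)\le\ell(X)+h-2\qquad(X,Y\in\ind\cD).
\end{equation}

Let $\pi:\Z\Delta\ra\Gamma:=\Z\Delta/F$ be the projection. The translation quiver $\Gamma$ is finite and has no multiple arrows, and $[1]$ acts on it with $\tau^{-1}=[d+1]$. We abbreviate $(\Z\Delta)_C/\SSS[d]$ to $\Gamma_C$, and put
\[ \langle\pi X,y\rangle:=\sum_{\pi Y=y}\dim\Hom(X,Y). \]
The summands are the values of the starting function of $X$, which is computed by knitting \cite[6.5]{Ga}. So the following is the definition of \cite[Section 5.3]{J1}.

\begin{Def}\label{Def:conf}
A set $C$ of vertices of $\Gamma$ is a \emph{$(-d)$-CY configuration} if
\begin{enumerate}
\item[(C1)] $\langle x[j],y\rangle=\delta_{x,y}\delta_{j,0}$ for all $x,y\in C$ and $0\le j<d$;
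\item[(C2)] for each vertex $z$, we have $\langle x[j],z\rangle\ne0$ for some $x\in C$ and $0\le j<d$.
\end{enumerate}
\end{Def}

\section{Cohen-Macaulay dg modules}\label{S:CM}

In this section $A$ is $d$-symmetric. Then $A$ has cohomology in degrees $1-d,\dots,0$, and $\Hom_A(M,A[i])=0$ if and only if $\h^{1-d-i}(M)=0$. Thus
\[ \CM A=\Db_{\le0}\cap\Db_{\ge1-d}. \]
We need the following facts. They are in substance contained in \cite[Sections 2 and 5.2]{J1}, and we prove them from (A1)--(A4).

\begin{Thm}\label{Thm:CM}
Assume that no simple dg $A$-module lies in $\per A$.
\begin{enumerate}[\rm(1)]
\item The simple dg modules satisfy {\rm(C1)} and {\rm(C2)} in $\ind\Dsg(A)$, with $\dim\Hom_{\sg}$ in place of $\langle\ ,\ \rangle$.
\item The AR quiver of $\CM A$ is obtained from that of $\Dsg(A)$ by adjoining, for each simple $S$, a vertex $P_S$ and arrows $S[-1]\ra P_S\ra S[d]$. Neither $\tau$ nor $\tau^{-1}$ is defined on $P_S$.
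\end{enumerate}
\end{Thm}

We begin with a form of Buchweitz's equivalence \cite{Bu,IY}.

\begin{Lem}\label{Lem:Buch}
\begin{enumerate}[\rm(1)]
\item For $M\in\Db_{\ge1-d}$ and $L\in\Db_{\le0}$, the map $\Hom_A(M,L)\ra\Hom_{\sg}(M,L)$ is surjective, and its kernel consists of the morphisms factoring through $\add A$. In particular it is bijective if $L\in\Db_{\le-1}$.
\item The quotient functor induces an equivalence $(\CM A)/[\add A]\simeq\Dsg(A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $\cP=\bigcup_{n\ge0}\add A[-n]*\cdots*\add A$. Since $\Hom_A(M,A[>0])=0$, every morphism from $M$ to a perfect object factors through $\cP$, by (A3). Hence every morphism $M\ra L$ in $\Dsg(A)$ is a fraction $fs^{-1}$, where $s$ lies in a triangle $Q[-1]\ra M'\xra{s}M\ra Q$ with $Q\in\cP$. As $\Hom_A(A[<0],L)=0$, we have $\Hom_A(Q[-1],L)=0$. So $f$ factors through $s$, which proves surjectivity.

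A morphism in the kernel factors through a perfect object, hence through some $Q\in\cP$. Again by $\Hom_A(A[<0],L)=0$, any $Q\ra L$ factors through $\add A$.

(2) It remains to move a given $M\in\Db(A)$ into $\CM A$ modulo $\per A$. If its highest cohomology is in degree $b>0$, replace $M$ by the cone of a map $A^r[-b]\ra M$ which is surjective on $\h^b$. Repeating this, we reach $\Db_{\le0}$. If now its lowest cohomology is in degree $a\le-d$, replace $M$ by the cocone of a map $M\ra(DA)^r[-a]$ which is injective on $\h^a$. The target is perfect with cohomology in degrees $a,\dots,a+d-1<0$, so the cocone lies in $\Db_{\le0}\cap\Db_{\ge a+1}$. Repeating this, we reach $\CM A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:CM}]
(1) Let $S,S'$ be simple and $0\le j<d$. By Lemma \ref{Lem:Buch}, $\Hom_{\sg}(S[j],S')$ is a quotient of $\Hom_A(S[j],S')$, which has dimension $\delta_{S,S'}\delta_{j,0}$. As $S\ne0$ in $\Dsg(A)$, (C1) follows. Every $M\in\CM A$ is an iterated extension of such objects $S[j]$. So if all $\Hom_{\sg}(S[j],M)$ vanish, then $\Hom_{\sg}(M,M)=0$. This is (C2).

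(2) By Lemma \ref{Lem:Buch}, the indecomposables of $\Dsg(A)$ are those of $\CM A$ outside $\add A$. A morphism between two of them which factors through $\add A$ lies in $\rad^2$, so the arrows between them agree in the two categories. Since their endomorphism rings are local, so do the retractions onto them and the sections out of them. Moreover $\Hom_A(M,L[1])=\Hom_{\sg}(M,L[1])$ for $M,L\in\CM A$. Hence the translations agree, and no almost split extension starts or ends in $\add A$.

The other vertices are the indecomposables $P=P_S$ of $\add A$, where $\h^0(P)$ is the projective cover of $S$. Form the triangle
\[ Q\ra P\ra S\ra Q[1]. \]
The map $\h^*(Q)\ra\h^*(P)$ is injective with cokernel $S$, so $Q\in\CM A$. A non-retraction $M\ra P$ in $\CM A$ is not surjective on $\h^0$, by (A2). Its composite with $P\ra S$ then vanishes on $\h^0$, and so is zero by (A1). Thus $Q\ra P$ is right almost split.

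In $\Dsg(A)$, the object $Q\cong S[-1]$ is indecomposable by (1). If $Q$ had a non-zero summand $P'\in\add A=\add DA[d-1]$, then $P'\ra P$ would be injective on $\h^{1-d}$. It would be a section by (A2), hence invertible, although it is not surjective on $\h^0$. So $Q$ is indecomposable in $\CM A$, and $Q\ra P$ is the only arrow ending at $P$.

Apply this to $A^{\rm op}$, and transport the result by the duality $M\mapsto(DM)[d-1]$. We get a triangle $S'[d-1]\ra P\ra Q'\ra S'[d]$, where $S'$ is the simple socle of $\h^{1-d}(P)$ and $P\ra Q'$ is the only arrow starting at $P$. In $\Dsg(A)$ we have $Q'\cong S'[d]$. Finally $P\Lot_ADA[d-1]\in\add P$, because $A$ is $d$-symmetric. So (A4) and $\Hom_A(P,S)\ne0$ give $\Hom_A(S[d-1],P)\ne0$, that is, $S'\cong S$.
\end{proof}

\section{Silting objects from configurations}\label{S:silt}

Let $C$ be a $(-d)$-CY configuration. Define
\begin{align*}
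R&:=\{X\in\pi^{-1}(C)\mid 0\le\ell(X)<N\},\\
\U&:=\{U\in\cD\mid\Hom(U[j],X)=0\text{ for all }X\in R\text{ and }j>0\}.
\end{align*}
Then $\pi:R\ra C$ is bijective, and $\U$ is closed under extensions, direct summands and $[1]$. The next result is the central step of the proof.

\begin{Thm}\label{Thm:silt}
For each $X\in R$, among the indecomposables of $\U$ with a non-zero morphism to $X$, there is one of minimal level. Call it $T_X$, and let $T=\bigoplus_{X\in R}T_X$. Then
\begin{enumerate}[\rm(1)]
\item $\dim\Hom(T_X,Y[i])=\delta_{X,Y}\delta_{i,0}$ for all $X,Y\in R$ and $i\in\Z$;
\item $\Hom(T,T[i])=0$ unless $1-d\le i\le0$;
\item $\thick T=\cD$.
\end{enumerate}
\end{Thm}

The $T_X$ will be Ext-projective in $\U$; the use of Ext-projectives to produce silting objects goes back to \cite{KV}. The configuration enters only through the following lemma, which is a version, in terms of levels, of the lifting argument of \cite{IJ}.

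\begin{Lem}\label{Lem:R}
\begin{enumerate}[\rm(1)]
\item $\dim\Hom(X,Y)=\delta_{X,Y}$ for $X,Y\in R$, and $R\subset\U$.
\item If $M\in\ind\cD$ and $0\le\ell(M)<h$, then $\Hom(M[j],X)\ne0$ for some $X\in R$ and $0\le j<d$.
\item If $U\in\U$ and $Y\in R$, the cocone of any non-zero $g:U\ra Y$ lies in $\U$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By (C1), $\dim\Hom(X[j],Y)=\delta_{X,Y}\delta_{j,0}$ for $X,Y\in\pi^{-1}(C)$ and $0\le j<d$. Let $X,Y\in R$. Then $\Hom(X[d],Y)\cong D\Hom(Y,FX)=0$, since $FX\in\pi^{-1}(C)\setminus R$. For $j>d$ we have $\ell(X[j])>N>\ell(Y)$, so $\Hom(X[j],Y)=0$.

(2) By (C2), $\Hom(X'[i],M[-1])\ne0$ for some $X'\in\pi^{-1}(C)$ and $0\le i<d$. By Serre duality, $\Hom(M[j],X)\ne0$ for $j=d-1-i$ and $X=FX'$. Now \eqref{eq:level} gives $0\le\ell(X)\le(dh-1)+(h-2)<N$, so $X\in R$.

(3) Let $K$ be the cocone, $X\in R$ and $j>0$. There is an exact sequence
\[ 0\ra\Hom(K[j],X)\ra\Hom(Y[j-1],X)\ra\Hom(U[j-1],X). \]
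By (1), the middle space vanishes unless $j=1$ and $X=Y$. In that case it is spanned by the identity, which is sent to $g\ne0$. So $\Hom(K[j],X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:silt}]
The object $T_X$ exists, since $X$ is a candidate and the levels of the candidates are bounded by \eqref{eq:level}. Fix a non-zero $f_X:T_X\ra X$. We claim that
\begin{equation}\label{eq:key}
\text{$f_X$ factors through every non-zero $g:T_X\ra Z$ whose cocone lies in $\U$.}
\end{equation}
Let $K$ be the cocone. As $g\ne0$, the map $K\ra T_X$ is not a retraction. So an indecomposable summand of $K$ on which $K\ra T_X\ra X$ is non-zero would be a candidate of smaller level than $T_X$. Hence this composite is zero, and \eqref{eq:key} follows.

(1) For $U\in\U$, the cocone of any $g:T_X\ra U[1]$ is an extension of $T_X$ by $U$, so it lies in $\U$. But $f_X$ cannot factor through $g$, as $\Hom(U[1],X)=0$. Therefore
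\begin{equation}\label{eq:proj}
\Hom(T_X,\U[1])=0.
\end{equation}
This gives (1) for $i>0$, and $T_X\in\U$ gives it for $i<0$. If $g:T_X\ra Y$ is non-zero with $Y\in R$, then $f_X=ug$ for some $u:Y\ra X$, by Lemma \ref{Lem:R}(3) and \eqref{eq:key}. By Lemma \ref{Lem:R}(1), $Y=X$ and $g\in kf_X$.

(2) The case $i>0$ follows from \eqref{eq:proj}. Write $T_X=M[a]$ with $0\le\ell(M)<h$. By Lemma \ref{Lem:R}(2), $\Hom(T_X,Y[a-j])\ne0$ for some $Y\in R$ and $0\le j<d$. By (1), $a=j$. Thus $0\le\ell(T_X)<dh$ for all $X$, and \eqref{eq:level} settles the case $i\le-d$.

(3) We show $M\in\thick T$ by induction on the finite number
\[ e(M)=\sum_{Y\in R,\ i\in\Z}\dim\Hom(M,Y[i]). \]
If $e(M)=0$, then $M=0$ by Lemma \ref{Lem:R}(2). Otherwise, after a shift, $M\in\U$ and there is a non-zero $g:M\ra X$ with $X\in R$. Its cocone lies in $\U$, so by \eqref{eq:proj} we have $f_X=gu$ for some $u:T_X\ra M$. By (1), $\Hom(u,Y[i])$ is surjective for all $Y\in R$ and $i\in\Z$. So the cone $M'$ of $u$ satisfies $e(M')=e(M)-1$, and $M\in T_X*M'\subset\thick T$.
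\end{proof}

\begin{Ex}
Let $\Delta=A_2$ and $d=2$, so that $h=3$ and $N=7$. There is one vertex $X_i$ at each level $i$, and $\Hom(X_i,X_j)\ne0$ just for $j=i,i+1$. For the configuration with $R=\{X_0,X_5\}$, we have $X_4\in\U$, while $X_{-1}\notin\U$ because $X_{-1}[2]=X_5$. So $T=X_0\oplus X_4$, and $\bigoplus_i\Hom(T,T[i])$ is the path algebra of one arrow of degree $-1$.
\end{Ex}

\section{Trivial extension dg algebras}\label{S:triv}

Let $T\in\cD$ satisfy (2) and (3) of Theorem \ref{Thm:silt}. Represent it by a bounded complex of finitely generated projective modules, and let $B$ be its endomorphism dg algebra. Then $B$ is finite-dimensional, with cohomology in degrees $1-d,\dots,0$.

Since $T$ is a compact generator, $\mathbf R\!\Hom(T,?):\D(k\Delta)\ra\D(B)$ is a triangle equivalence \cite[Section 4]{K1}. It identifies $\cD$ with $\per B=\Db(B)$. Under this identification $\h^i(X)=\Hom(T,X[i])$, and $FX\cong X\Lot_BDB[d]$ by (A4).

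Let $A=B\oplus DB[d-1]$ be the trivial extension, in which the second summand is an ideal of square zero. It is finite-dimensional, and non-positive because $\h^{<1-d}(B)=0$. The chain map $t:A\ra k[d-1]$, $(b,\varphi)\mapsto\varphi(1)$, gives a non-degenerate graded symmetric pairing $t(aa')$. So $A\cong DA[d-1]$ as dg bimodules, and $A$ is $d$-symmetric.

We view dg $B$-modules as dg $A$-modules through the projection $A\ra B$. This identifies the simple dg modules over the two algebras, as $\h^0(A)\ra\h^0(B)$ is surjective with nilpotent kernel. It also gives a triangle functor
\[ q:\cD=\Db(B)\ra\Db(A)\ra\Dsg(A). \]

\begin{Thm}\label{Thm:triv}
The functor $q$ induces an isomorphism from $\Gamma$ to the AR quiver of $\Dsg(A)$.
\end{Thm}

This can be deduced from Keller's theorem \cite{K2}, and the triangle \eqref{eq:tri} below is taken from his proof. In Dynkin type a direct argument is available, thanks to the last sentence of the next lemma.

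\begin{Lem}\label{Lem:hom}
Let $X,Y\in\ind\cD$. There are isomorphisms $u_n:qX\ra qF^nX$ for $n\in\Z$, with $u_0={\rm id}$, such that
\[ \bigoplus_{n\in\Z}\Hom(F^nX,Y)\ra\Hom_{\sg}(qX,qY),\qquad(f_n)\mapsto\sum_nq(f_n)u_n \]
is bijective. At most one summand on the left is non-zero.
\end{Lem}

\begin{proof}
The last assertion follows from \eqref{eq:level} and $N>h-2$. Tensoring $X$ over $B$ with $0\ra DB[d-1]\ra A\ra B\ra0$ gives a triangle
\begin{equation}\label{eq:tri}
X\Lot_BA\xra{\varepsilon}X\xra{\eta_X}FX\ra X\Lot_BA[1]
\end{equation}
in $\Db(A)$. Its first term is perfect, so $\eta_X$ is invertible in $\Dsg(A)$. Define the $u_n$ by $u_0={\rm id}$ and $u_{n+1}=\eta_{F^nX}u_n$.

The adjunction isomorphism $\Hom(X,Y)\cong\Hom_A(X\Lot_BA,Y)$ sends $f$ to $f\varepsilon$. So $\Hom_A(\varepsilon,Y)$ is split surjective, and likewise for $Y[-1]$. The long exact sequence of \eqref{eq:tri} therefore gives
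\[ \Hom_A(X,Y)\cong\Hom(X,Y)\oplus\Hom_A(FX,Y), \]
where the second summand is embedded by composition with $\eta_X$.

By \eqref{eq:level}, $\h^i(F^nX)=\Hom(T,F^nX[i])$ vanishes unless $nN+ih$ lies in a fixed bounded interval. So the degrees of the cohomology of $F^nX$ tend to $\mp\infty$ as $n\ra\pm\infty$. In particular $\Hom_A(F^nX,Y)=0$ for $n\gg0$, and iterating the decomposition yields
\[ \Hom_A(F^mX,Y)\cong\bigoplus_{n\ge m}\Hom(F^nX,Y)\qquad(m\in\Z). \]
For $m\ll0$, the right side is the sum over all $n$, and the left side equals $\Hom_{\sg}(qF^mX,qY)$ by a shift of Lemma \ref{Lem:Buch}(1). Composing with $u_m$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:triv}]
By Lemma \ref{Lem:hom}, $q$ is faithful, and $\End_{\sg}(qY)=k$ for $Y\in\ind\cD$. Applying the lemma to each indecomposable summand of an object $X\in\cD$, we obtain a lifting property:
\begin{enumerate}
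\item[($*$)] If $Y\in\ind\cD$, every morphism $qX\ra qY$ has the form $q(f)u$, where $f:X'\ra Y$ is a morphism of $\cD$ and $u:qX\ra qX'$ is an isomorphism.
\end{enumerate}

We show that every $M\in\Db(A)$ is isomorphic in $\Dsg(A)$ to an object of $q\cD$, by induction on $\dim\h^*(M)$. If $M\ne0$, a simple submodule of its lowest cohomology gives a triangle $M\ra M'\ra Y\ra M[1]$, where $Y$ is a shifted simple and $\dim\h^*(M')<\dim\h^*(M)$. Here $Y\in\ind\cD$, and $M'\cong qX$ by induction. By ($*$), $M$ is isomorphic to the image of the cocone of a morphism of $\cD$.

Let $X,Y\in\ind\cD$. By Lemma \ref{Lem:hom}, an isomorphism $qX\ra qY$ has the form $q(f)u_n$ with $f:F^nX\ra Y$. The faithful functor $q$ kills the cone of $f$, so $F^nX\cong Y$. Thus $q$ induces a bijection $\Gamma_0\ra\ind\Dsg(A)$.

Finally, let $\tau Y\ra E\ra Y\xra{w}\tau Y[1]$ be an AR triangle of $\cD$. Then $q(w)\ne0$. By density and ($*$), a non-retraction ending in $qY$ has the form $q(f)u$ with $f$ a non-retraction, so it is annihilated by $q(w)$. Hence $q$ preserves AR triangles, and the bijection preserves arrows and $\tau$.
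\end{proof}

\section{CY configurations and symmetric dg algebras}\label{S:main}

We can now establish Jin's theorem, together with the explicit form of the algebra.

\begin{Thm}\label{Thm:main}
For a set $C$ of vertices of $\Gamma=\Z\Delta/\SSS[d]$, the following two conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item $C$ is a $(-d)$-CY configuration.
\item The AR quiver of $\CM A$ is isomorphic to $\Gamma_C=(\Z\Delta)_C/\SSS[d]$ for some $d$-symmetric dg algebra $A$.
\end{enumerate}
In this case one can take $A=B\oplus DB[d-1]$, where $B$ is the endomorphism dg algebra of the object $T$ of Theorem \ref{Thm:silt}.
\end{Thm}

\subsection{Morphism spaces are determined by the AR quiver}
For the implication from (2) to (1), we must recover both the dimensions of morphism spaces and the suspension from $\Gamma$. The inequality in the proof below is the easy half of Riedtmann's covering theorem (\cite{R1}; see \cite{Am} for triangulated categories). We replace the other half by a count, based on a well-known identity for AR triangles (see \cite[Section 3]{We}).

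\begin{Prop}\label{Prop:dim}
Let $\T$ be a Hom-finite Krull-Schmidt triangulated category with suspension $\Sigma$ and AR quiver $\Gamma$. Then $\dim\Hom_{\T}(x,y)=\langle x,y\rangle$ and $\Sigma x=x[1]$ for all vertices $x,y$.
\end{Prop}

\begin{proof}
Consider the $\Gamma_0\times\Gamma_0$ matrices $G(x,y)=\dim\Hom_{\T}(x,y)$ and $H(x,y)=\langle x,y\rangle$.

(a) \emph{We have $G\le H$ entrywise.} Choose an irreducible morphism $f_\alpha$ for each arrow $\alpha$ of $\Gamma$. For $\alpha:z\ra y$, write $\sigma\alpha$ for the arrow $\tau y\ra z$. As $\Gamma$ has no multiple arrows, the AR triangle ending in $y$ gives a relation $\sum_{\alpha:z\ra y}\lambda_\alpha f_\alpha f_{\sigma\alpha}\in\rad^3$ with $\lambda_\alpha\in k^\times$.

Fix $X\in\pi^{-1}(x)$. For arrows $\beta$ of $\Z\Delta$, put $c_\beta=1$ if $\beta$ starts at level $\ell(X)$, and inductively $c_\beta=\lambda_{\pi\beta}/c_{\sigma\beta}$ if it starts at a higher level. Under $\beta\mapsto c_\beta f_{\pi\beta}$, the paths of length $n$ from $X$ to $\pi^{-1}(y)$ span $(\rad^n/\rad^{n+1})(x,y)$, and their combinations in the mesh ideal go to zero. So this space is a quotient of the sum of the $\Hom(X,Y)$ with $\pi Y=y$ and $\ell(Y)=\ell(X)+n$. The radical of $\T$ is nilpotent since $\Gamma$ is finite, and summing over $n$ gives (a).

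(b) \emph{The entries of $G$ and $H$ have the same sum.} Let
\[ M(z,y)=\delta_{z,y}+\delta_{z,\tau y}-\#\{\text{arrows }z\ra y\}, \]
and consider the permutation matrices $P(x,y)=\delta_{\Sigma x,y}$ and $Q(x,y)=\delta_{x[1],y}$. An AR triangle $\tau y\ra E\ra y\ra\Sigma\tau y$ gives an exact sequence
\[ \T(\Sigma x,E)\ra\T(\Sigma x,y)\ra\T(x,\tau y)\ra\T(x,E)\ra\T(x,y), \]
whose first and last maps have cokernels of dimensions $\delta_{\Sigma x,y}$ and $\delta_{x,y}$. Hence $GM=1+P$. The same computation in $\cD$ and its dual, summed over $F$-orbits, give $HM=MH=1+Q$. Therefore
\[ G(1+Q)=GMH=(1+P)H. \]
Adding up all entries on both sides proves (b).

By (a) and (b), $G=H$. Then $1+P=GM=HM=1+Q$, so $P=Q$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
(1)$\Rightarrow$(2). Take $T$ as in Theorem \ref{Thm:silt}, and $B$, $A$ as in Section \ref{S:triv}. By Theorem \ref{Thm:silt}(1), each $X\in R$ has one-dimensional cohomology as a dg $B$-module, placed in degree $0$. So it is simple. There are no other simples, since $\h^0(B)=\End(T)$ and $T$ is a sum of $\#R$ indecomposables.

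By Theorem \ref{Thm:triv}, the AR quiver of $\Dsg(A)$ is $\Gamma$, and the simple dg $A$-modules are the vertices $\pi(R)=C$. In particular none of them is perfect. By Theorem \ref{Thm:CM}(2), the AR quiver of $\CM A$ is obtained by adjoining
\[ c[-1]\ra P_c\ra c[d]=\tau^{-1}(c[-1])\qquad(c\in C). \]
So it is $\Gamma_{C[-1]}$, which the automorphism $[1]$ of $\Gamma$ identifies with $\Gamma_C$.

(2)$\Rightarrow$(1). Identify the AR quiver of $\CM A$ with $\Gamma_C$. Suppose that a simple $S$ is perfect. Then $S\in\add A$ by Lemma \ref{Lem:Buch}. So $\tau S$ is undefined, and $S$ is some $p_c$. But every non-zero morphism to $S$ in $\CM A$ is surjective on $\h^0$, hence a retraction by (A2). This contradicts the existence of the arrow $c\ra p_c$. So Theorem \ref{Thm:CM} applies.

Next, $\tau$ is defined on every indecomposable $X$ of $\Dsg(A)$. Indeed, there are finitely many indecomposables $Z$, and bases of the spaces $\rad(Z,X)$ assemble to a right almost split morphism $E\ra X$. The map from $X$ to its cone is non-zero and annihilates all non-retractions. Any non-zero component of it with indecomposable target is an almost split extension.

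By Theorem \ref{Thm:CM}(2), the vertices $p_c$ are therefore exactly the $P_S$. Thus $\Dsg(A)$ has AR quiver $\Gamma$, and $C=\{S[-1]\mid S\text{ simple}\}$. By Theorem \ref{Thm:CM}(1) and Proposition \ref{Prop:dim}, $C$ satisfies (C1) and (C2). \qed

\begin{thebibliography}{KoY}

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).

\bibitem[Am]{Am} C. Amiot, \emph{On the structure of triangulated categories with finitely many indecomposables}, Bull. Soc. Math. France 135 (2007).

\bibitem[Bo]{Bo} K. Bongartz, \emph{On representation-finite selfinjective algebras, coverings, multiplicative bases \dots}, arXiv:2305.17418.

\bibitem[BLR]{BLR} O. Bretscher, C. L\"aser, C. Riedtmann, \emph{Selfinjective and simply connected algebras}, Manuscripta Math. 36 (1981).

\bibitem[BRT]{BRT} A. B. Buan, I. Reiten, H. Thomas, \emph{From $m$-clusters to $m$-noncrossing partitions via exceptional sequences}, Math. Z. 271 (2012).

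\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem[CP]{CP} R. Coelho Sim\~oes, D. Pauksztello, \emph{Simple-minded systems and reduction for negative Calabi-Yau triangulated categories}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[CPP]{CPP} R. Coelho Sim\~oes, D. Pauksztello, D. Ploog, \emph{Functorially finite hearts, simple-minded systems in negative cluster categories, and noncrossing partitions}, Compos. Math. 158 (2022).

\bibitem[Fu]{Fu} R. Fushimi, \emph{Cluster Morita theorem for negative cluster categories}, arXiv:2609.10396.

\bibitem[Ga]{Ga} P. Gabriel, \emph{Auslander-Reiten sequences and representation-finite algebras}, Lecture Notes in Math. 831, Springer, 1980.

\bibitem[Ha]{Ha} D. Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, 1988.

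\bibitem[HW]{HW} D. Hughes, J. Waschb\"usch, \emph{Trivial extensions of tilted algebras}, Proc. London Math. Soc. 46 (1983).

\bibitem[IJ]{IJ} O. Iyama, H. Jin, \emph{Positive Fuss-Catalan numbers and simple-minded systems in negative Calabi-Yau categories}, Int. Math. Res. Not. (2023), arXiv:2002.09952.

\bibitem[INP]{INP} O. Iyama, H. Nakaoka, Y. Palu, \emph{Auslander-Reiten theory in extriangulated categories}, Trans. Amer. Math. Soc. Ser. B 11 (2024).

\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Quotients of triangulated categories and equivalences of Buchweitz, Orlov, and Amiot-Guo-Keller}, Amer. J. Math. 142 (2020).

\bibitem[J1]{J1} H. Jin, \emph{Cohen-Macaulay differential graded modules and negative Calabi-Yau configurations}, Adv. Math. 374 (2020).

\bibitem[J2]{J2} H. Jin, \emph{Reductions of triangulated categories and simple-minded collections}, J. Lond. Math. Soc. 107 (2023), arXiv:1907.05114.

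\bibitem[KaY]{KaY} M. Kalck, D. Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).

\bibitem[K1]{K1} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem[K2]{K2} B. Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).

\bibitem[KV]{KV} B. Keller, D. Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A 40 (1988).

\bibitem[KoY]{KoY} S. Koenig, D. Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. 19 (2014).

\bibitem[R1]{R1} C. Riedtmann, \emph{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. 55 (1980).

\bibitem[R2]{R2} C. Riedtmann, \emph{Representation-finite selfinjective algebras of class $A_n$}, Lecture Notes in Math. 832, Springer, 1980.

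\bibitem[SY]{SY} H. Su, D. Yang, \emph{From simple-minded collections to silting objects via Koszul duality}, Algebr. Represent. Theory 22 (2019).

\bibitem[We]{We} P. Webb, \emph{Bilinear forms on Grothendieck groups of triangulated categories}, arXiv:1709.03889.

\end{thebibliography}

\end{document}
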